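# Exact results for kaons and pions in strange quark matter

Claude

*Autonomous unpublished manuscript*

**Abstract**

Kaons and charged pions in cold, neutral quark matter in weak equilibrium are treated analytically in the SU(3) Nambu–Jona-Lasinio (NJL) model. We count and order all their discrete modes at arbitrary density. Each of the $K^-$, $\bar K^0$ and $\pi^+$ channels has exactly one low energy mode, whatever the order of the chiral transition. The antikaon modes remain collective at high density: with the standard parameters they carry more than 59% of the axial charge sum rule once the strange quark density exceeds $1\ {\rm fm}^{-3}$. To leading order in the quark masses, both have energy $2\mu_e$, where $\mu_e$ is the electron chemical potential, and the splittings of charged kaons, neutral kaons and pions are in the ratio $1:2:1$. Neither law depends on the couplings or the cutoff. We also find the exact interval of vector couplings in which a low energy mode is absent. Finally, two inequalities on the parameters, satisfied by the usual fits, exclude an s-wave kaon or charged pion instability at all densities.

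PACS: 11.30.Rd; 11.55.Hx; 14.40.Aq

Keywords: Strange quark matter; Collective modes; Sum rules; Kaon condensation

## 1. Introduction

Matter compressed to several times the nuclear density is expected to consist of quarks, with chiral symmetry partly restored. In a neutron star such matter is neutral and in weak equilibrium, so its three flavors have different densities. The pseudoscalar mesons are sensitive to this asymmetry, and the NJL model [1] is a standard tool for following them into the medium.

The asymmetry splits the charge multiplets. It also allows particle-hole excitations of the Fermi sea with mesonic quantum numbers [2,3]. Current algebra predicts a soft mode when the chiral limit is taken at fixed isospin density [4]. Broniowski and Hiller [3] found numerically, for two flavors with vector interactions, that the pionic Fermi sea mode can dominate the axial charge sum rule. A related mode occurs at finite temperature [5].

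Costa and Ruivo [6] computed the spectrum of three flavor matter in weak equilibrium for one parameter set. Above the onset of strangeness they saw decreasing splittings and a declining strength of the low energy modes. They found no low energy pion beyond $2.25$ times the nuclear density, and no kaon condensation. The later survey [7] describes the low energy modes at high density as poorly collective. Both works tie these modes to a first order transition, because they were not found with a vector interaction [8].

Pion condensation in neutral matter occurs in the chiral limit for some parameters [9]. Numerical studies at physical masses find neither pion [10] nor kaon [11] condensation. Ref. [11], which includes a vector interaction, also reports a collective $K^-$ mode.

Our purpose is to settle these questions analytically, within the same Hartree and random phase approximations (RPA), for general parameters and densities. The tendency to flavor symmetry seen in [6] becomes a pair of parameter-free laws, and the absence of an instability is proved. The earlier conclusions on the disappearance of the low energy modes, their collectivity and their link with the phase transition have to be revised.

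## 2. Formalism

The Lagrangian is

$$
{\cal L}=\bar q(i\gamma^\mu\partial_\mu-\hat m)q+\frac g2\sum_{a=0}^8\left[(\bar q\lambda^aq)^2+(\bar qi\gamma_5\lambda^aq)^2\right]-h\left\{\det[\bar q(1+\gamma_5)q]+\det[\bar q(1-\gamma_5)q]\right\},\tag{1}
$$

with a three-momentum cutoff $\Lambda$. In the notation of [6], $g=g_S$ and $h=-g_D$. We assume $0<m_u=m_d\equiv m<m_s$ and $0\le h\Lambda^3/\pi^2<g$. The *standard parameters* [12], used in [6], are $\Lambda=602.3$ MeV, $g\Lambda^2=3.67$, $h\Lambda^5=12.39$, $m=5.5$ MeV and $m_s=140.7$ MeV.

We work at zero temperature, with Fermi momenta $\lambda_i$ and densities $\rho_i=\lambda_i^3/\pi^2$. Put $N=3/\pi^2$, $d\nu=Np^2dp$ and $E_i=\sqrt{p^2+M_i^2}$. The gap equations read

$$
M_i=m_i+2g\phi_i+2h\phi_j\phi_k,\qquad \phi_i=-\langle\bar q_iq_i\rangle=M_ia_i,\qquad a_i=\int_{\lambda_i}^\Lambda\frac{d\nu}{E_i},\tag{2}
$$

where $i,j,k$ are distinct. We consider solutions with all $M_i>0$. They satisfy $2ga_i<1$ and $\phi_i<\Lambda^3/\pi^2$.

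A channel $(i,j)$ turns a quark $i$ into a quark $j$ at zero total momentum. Positive frequencies in the channels $(u,s)$, $(d,s)$, $(d,u)$ describe $K^-$, $\bar K^0$, $\pi^+$, and negative frequencies describe $K^+$, $K^0$, $\pi^-$. We shall see that $\lambda_j<\lambda_i$ and $M_j>M_i$ in all three channels. Define

$$
\Sigma=M_j+M_i,\quad \Delta=M_j-M_i,\quad S=E_j+E_i,\quad\delta=E_j-E_i=\frac{\Sigma\Delta}{S},\quad n=\rho_i-\rho_j .
$$

The pseudoscalar coupling in the channel is $K=g+h\phi_k$. Adding two gap equations gives

$$
\Sigma=m_i+m_j+2K(\phi_i+\phi_j).\tag{3}
$$

The squared matrix element of $\gamma_5$ between positive energy states of equal momentum and helicity is

$$
r=\frac{S^2-\Sigma^2}{4E_iE_j}.
$$

Between states whose energies have opposite signs it is $1-r=(\Sigma^2-\delta^2)/4E_iE_j$. The transitions allowed by the Pauli principle therefore define a signed measure $\sigma$ in the transition energy $x$:

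$$
\int\psi(x)\,d\sigma=\int_{\lambda_j}^{\lambda_i}d\nu\,\big[r\psi(\delta)+(1-r)\psi(S)\big]+\int_{\lambda_i}^{\Lambda}d\nu\,(1-r)\big[\psi(S)-\psi(-S)\big].\tag{4}
$$

The measure $x\,d\sigma$ is positive. Using $(1-r)S+r\delta=\Sigma M_j/E_j$ and $(1-r)S-r\delta=\Sigma M_i/E_i$, we obtain

$$
\int d\sigma=n,\qquad\int x\,d\sigma=\Sigma(\phi_i+\phi_j).\tag{5}
$$

The Dirac Hamiltonians obey $H_j\gamma_5-\gamma_5H_i=\Sigma\gamma_0\gamma_5$. A pseudoscalar matrix element is thus $x/\Sigma$ times that of the axial charge. The axial, mixed and pseudoscalar loops are $X$, $G/\Sigma$ and $\Pi$, with

$$
X=\int\frac{d\sigma}{x-\omega},\qquad G=\int\frac{x\,d\sigma}{x-\omega}=n+\omega X,\qquad \Pi=\frac1{\Sigma^2}\int\frac{x^2d\sigma}{x-\omega}.\tag{6}
$$

The mesons solve $1-2K\Pi=0$, which is the equation of [6] with $J_{PP}=2\Pi$. By (3) and (5), they are the zeros of

$$
F(\omega)\equiv\Sigma^2\Big(\frac1{2K}-\Pi\Big)=A-\omega G=A-\int f\,d\sigma,\tag{7}
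$$

where

$$
A=\frac{(m_i+m_j)\Sigma}{2K}>0,\qquad f(x)=\frac{\omega x}{x-\omega}.
$$

We shall need separately the contribution of $p>\lambda_i$ to $\int f\,d\sigma$. Since $1-r\le\Sigma^2/S^2$, for $|\omega|<S(\lambda_i)$ it obeys

$$
0\le T(\omega)\equiv\int_{\lambda_i}^\Lambda d\nu\,(1-r)\frac{2\omega^2S}{S^2-\omega^2}\le\int_{\lambda_i}^\Lambda d\nu\,\frac{2\omega^2\Sigma^2}{S(S^2-\omega^2)}.\tag{8}
$$

Summing the RPA chain, the response function of the axial charge is

$$
R(\omega)=X+\frac{G^2}{F}=-\frac n\omega-\frac A{\omega^2}+\frac{A^2}{\omega^2F}.\tag{9}
$$

Its expansion at large $\omega$ reproduces the two sum rules of current algebra [3,4]. The total spectral weight is $n$, with negative frequencies counted negatively (the axial charge sum rule). The energy weighted total is $(m_i+m_j)(\phi_i+\phi_j)$.

Since $\partial f/\partial\omega=f^2/\omega^2$, a zero of $F$ carries the fraction

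$$
Z=\frac{A^2}{n\int f^2\,d\sigma}\tag{10}
$$

of the axial charge sum rule.

## 3. Discussion and conclusions

Weak equilibrium and charge neutrality require

$$
\mu_d=\mu_s=\mu_u+\mu_e,\qquad 2\lambda_u^3=\lambda_d^3+\lambda_s^3+\mu_e^3 .\tag{11}
$$

Here $\mu_i=E_i(\lambda_i)$ for a populated flavor, and $\mu_s\le M_s$ if $\lambda_s=0$. As in [6], we consider matter with $\mu_e\ge0$ in which no flavor is more abundant than $d$. "Any density" means any such solution with $0<\lambda_d<\Lambda$, the range allowed by the cutoff.

We first order the quark masses. Write

$$
\phi_j-\phi_i=b\,(M_j-M_i)+M_i\int_{\lambda_j}^{\lambda_i}\frac{d\nu}{E_i},
$$

where $b$ is the slope of a chord of $\phi(M)$ at Fermi momentum $\lambda_j$. This function is increasing and concave, and it vanishes at $M=0$, so $0\le b\le a_j$. Subtracting two gap equations gives

$$
(1-2K'b)(M_j-M_i)=m_j-m_i+2K'M_i\int_{\lambda_j}^{\lambda_i}\frac{d\nu}{E_i},\qquad K'=g-h\phi_k .\tag{12}
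$$

Both $K'$ and $1-2K'b$ are positive. It follows that $M_s>M_d$, and hence $\lambda_s<\lambda_d$. If $\lambda_u=\lambda_d$, we would have $M_u=M_d$, $\mu_e=0$ and $\lambda_s=\lambda_d$, a contradiction. Equations (11) and (12) then give

$$
\lambda_s<\lambda_u<\lambda_d,\qquad M_d<M_u<M_s,\qquad \phi_d<\phi_u<\phi_s.\tag{13}
$$

We turn to the mesons. Put $S_i=S(\lambda_i)$ and $S_j=S(\lambda_j)$. The Dirac sea continua are $[-S(\Lambda),-S_i]$ and $[S_j,S(\Lambda)]$. The Fermi sea continuum extends from $\omega_{low}=\Sigma\Delta/S_i$ to $\omega_{up}=\Sigma\Delta/S_j$.

**Result 1 (the spectrum).** *At any density, in each channel with $\lambda_j>0$, the function $F$ has exactly three zeros in the complex plane cut along the continua. They are real and simple. Writing them as $\omega_S$, $\omega_1$ and $-\omega_2$,*

$$
0<\omega_S<\omega_{low}<\omega_{up}\le\Delta<\omega_1<\omega_2<S_i,\qquad\omega_1<S_j.\tag{14}
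$$

*If $\lambda_j=0$ the same holds, except that $\omega_1$ is present if and only if $F(\Sigma)<0$.*

*Proof.* By (7),

$$
-\frac{F(\omega)}{\omega}=\frac{A}{0-\omega}+\int\frac{x\,d\sigma}{x-\omega}
$$

is a superposition of poles with positive weights. Its imaginary part has the sign of ${\rm Im}\,\omega$, so its zeros are real. It has no zero beyond the outer ends of the continua. Its derivative is positive on each of the gaps $(-S_i,0)$, $(0,\omega_{low})$ and $(\omega_{up},S_j)$.

At an edge set by a nonzero Fermi momentum the spectral density jumps, and the integral diverges logarithmically, as in Cooper's problem [13]. For $\lambda_j>0$ the function therefore runs from $-\infty$ to $+\infty$ in each gap and vanishes once there. For $\lambda_j=0$ this remains true in the first two gaps, while the values at the ends of the third are finite.

Substitution in (6) gives $\Pi(\pm\Delta)=(a_i+a_j)/2$. Dividing the gap equations for $i$ and $j$ by $M_i$ and $M_j$ and adding them, we find

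$$
\frac{4K}{\Sigma^2}F(\pm\Delta)=\frac{m_i}{M_i}+\frac{m_j}{M_j}+\frac{2h\phi_k\Delta(\phi_j-\phi_i)}{M_iM_j}>0 .
$$

This gives $\omega_1,\omega_2>\Delta$, as well as the criterion for $\lambda_j=0$. Finally, (4) and (6) yield

$$
\Pi(\omega)-\Pi(-\omega)=2\omega(\omega^2-\Delta^2)\int_{\lambda_j}^{\lambda_i}\frac{d\nu}{(S^2-\omega^2)(\omega^2-\delta^2)}.\tag{15}
$$

This is positive at $\omega_1$. Hence $F(-\omega_1)>0$, which means $\omega_2>\omega_1$. ∎

Thus $K^+$, $K^0$ and $\pi^-$ are always heavier than their bound partners. The antikaons of the Dirac sea are bound as soon as strange quarks appear, as was observed in [6]. The low energy pion never merges with the continuum.

Next we consider the strength of the low energy mode. On $\lambda_j<p<\lambda_i$ write $r\,d\nu=w\,dS$, where

$$
w=\frac{Np\,(S^2-\Sigma^2)}{4S}
$$

increases with $S$. Define

$$
B=\int_{S_j}^{S_i}w\,dS,\qquad \bar w=\frac{B}{S_i-S_j},\qquad w_i=w(S_i),\qquad \xi=\frac{m_i+m_j}{4K\Delta\bar w}.
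$$

**Result 2 (the strength).** *At any density the mode $\omega_S$ satisfies*

$$
Z\ge\frac Bn\,\frac{\bar w}{w_i}\left(\frac{\xi}{\sinh\xi}\right)^2.\tag{16}
$$

*With the standard parameters, $Z>0.59$ for both $K^-$ and $\bar K^0$ whenever $\lambda_s\ge0.7\Lambda$, and in particular for $\rho_s\ge1\ {\rm fm}^{-3}$.*

*Proof.* At $\omega=\omega_S$ split $A=\int f\,d\sigma=A_F+A_P$ and $\int f^2d\sigma=I_F+I_P$. The subscript $F$ denotes the terms of (4) with $x=\delta$, and $P$ those with $x=\pm S$. Since

$$
0<f(-S)<f(S)\le f(S_j)\le f(\delta),
$$

we have $A_P>0$, $0<I_P\le2f(S_j)A_P$ and $I_F\ge f(S_j)A_F$. Therefore

$$
I_F+I_P\le I_F\left(1+\frac{2A_P}{A_F}\right)\le I_F\frac{A^2}{A_F^2},
$$

and (10) gives $nZ\ge A_F^2/I_F$.

Put $S_*=\Sigma\Delta/\omega_S$ and $L=\ln[(S_*-S_j)/(S_*-S_i)]$. Then $f(\delta)=\Sigma\Delta/(S_*-S)$ increases with $S$, as does $w$. Chebyshev's integral inequality and the bound $w\le w_i$ give

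$$
\Sigma\Delta\,\bar wL\le A_F\le\Sigma\Delta\,w_iL,\qquad
\bar w\le\frac{(S_i-S_j)\,I_F}{4\Sigma^2\Delta^2\sinh^2(L/2)}\le w_i .\tag{17}
$$

From $A_F\le A$ we get $L\le2\xi$. Since $\xi/\sinh\xi$ is decreasing, (16) follows.

For the numerical statement set $\Lambda=1$. All Fermi momenta are at least $0.7$, so $a_k<0.0776$ and $\phi_k<0.0666$ for every flavor. Equations (2) and (13) give

$$
M_d<M_u\le\frac{m}{1-2(g+h\phi_s)a_u}<0.031,\qquad M_s=\frac{m_s+2h\phi_u\phi_d}{1-2ga_s}<0.55 .
$$

For $p\ge0.7$ the velocities $v_k=p/E_k$ then obey $v_{u},v_d>0.999$ and $v_s>0.786$. Moreover $\lambda_s/\lambda_i>\lambda_s/\mu_s>0.786$.

The identity $S^2-\Sigma^2=2pS+2(E_i-p)(E_j-p)-2M_iM_j$ shows that

$$
w=\tfrac12Np^2(1-\eta),\qquad r=\tfrac12(v_i+v_j)(1-\eta),\qquad0\le\eta\le\frac{M_iM_j}{2p^2}.\tag{18}
$$

Here $\eta<0.02$, so $B/n>0.87$. Because $dS/dp$ increases with $p$, $\bar w$ is at least the uniform average of $w$ over $p$. Thus

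$$
\bar w/w_i>0.98\,(1+0.786+0.786^2)/3>0.78 .
$$

Lastly, $2ga_s\ge0.786\,gN(1-\lambda_s^2)>0.876(1-\lambda_s^2)$, which gives

$$
\lambda_s^2M_s\ge\frac{m_s\lambda_s^2}{0.124+0.876\lambda_s^2}>0.206,\qquad \lambda_s^2\Delta>0.175 .
$$

Hence $\xi\le(m+m_s)/(1.96\,gN\lambda_s^2\Delta)<0.64$ and $(\xi/\sinh\xi)^2>0.87$. The product of the three factors in (16) exceeds $0.59$. ∎

The approach to flavor symmetry can be worked out completely when the quark masses are small compared with the Fermi momenta. Fix the baryon density $\rho_B=\lambda^3/\pi^2$, with $0<\lambda<\Lambda$ and

$$
\kappa\equiv1-gN(\Lambda^2-\lambda^2)>0 .
$$

Multiply the current masses by a small number $\epsilon$, and follow the chirally restored solution, which has $M_i=0$ and $\lambda_i=\lambda$ at $\epsilon=0$.

**Result 3 (the approach to flavor symmetry).** *As $\epsilon\to0$,*

$$
\omega_S=2\mu_e\,[1+O(\epsilon^2)]\quad\text{for both }K^-\text{ and }\bar K^0,\tag{19}
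$$

$$
(m_{K^+}-m_{K^-}):(m_{K^0}-m_{\bar K^0}):(m_{\pi^-}-m_{\pi^+})\to1:2:1,\tag{20}
$$

*where (20) refers to the Dirac sea modes. For both low energy antikaons,*

$$
Z\to\left(\frac{\xi_0}{\sinh\xi_0}\right)^2,\qquad\xi_0=\frac{m_s+m}{2(m_s-m)}\,\frac{\kappa}{gN\lambda^2}.\tag{21}
$$

*Proof.* At $\epsilon=0$ the Jacobian of the gap equations and constraints is block diagonal. The mass block is $\kappa$ times the identity. The other block consists of the independent linear forms $\lambda_d-\lambda_s$, $2\lambda_u-\lambda_d-\lambda_s$ and $\lambda_u+\lambda_d+\lambda_s$. The solution is therefore analytic in $\epsilon$, with $M_i=m_i/\kappa+O(\epsilon^2)$.

The constraints involve only $M_i^2$, so $\lambda_i-\lambda=O(\epsilon^2)$. By (12), $M_u-M_d=O(\epsilon^3)$. Let $\Omega=(M_s^2-M_d^2)/2\lambda$. Up to terms $O(\epsilon^4)$, Eq. (11) gives

$$
\lambda_d-\lambda_s=\Omega,\qquad\lambda_d-\lambda_u=\lambda_u-\lambda_s=\mu_e=\Omega/2.\tag{22}
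$$

In both kaon channels $\omega_{low}=\Omega+O(\epsilon^4)$. The quantities $A$ and $n$ are of order $\epsilon^2$, whereas $T(\omega_S)\le A_P=O(\epsilon^6)$. For $p<\lambda_i$ we have $f\le f(\omega_{low})$, so $A\le nf(\omega_{low})+T(\omega_S)$. This means

$$
0<\frac1{\omega_S}-\frac1{\omega_{low}}\le\frac{n}{A-T(\omega_S)}=O(1).
$$

Thus $\omega_S=\Omega+O(\epsilon^4)$, which proves (19).

By (18), $B/n\to1$, and $\bar w$ and $w_i$ both tend to $N\lambda^2/2$. Also $A_F/A\to1$ and $I_P/I_F\le2A_P/A_F\to0$. The upper and lower bounds in (17) then coincide in the limit, so $L\to2\xi_0$ and (21) follows.

Away from the continua and the origin, $\Pi$ converges locally uniformly in all three channels to

$$
\Pi_0(\omega)=\int_\lambda^\Lambda d\nu\,\frac{4p}{4p^2-\omega^2}.
$$

Since $2g\Pi_0(0)=1-\kappa<1$, the equation $2g\Pi_0=1$ has one root $\omega_0$ in $(0,2\lambda)$, and $\omega_1,\omega_2\to\omega_0$. Using $\Pi(\omega_1)=\Pi(-\omega_2)$, Eq. (15) and the mean value theorem, we get

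$$
\omega_2-\omega_1=\frac{2\omega_0\,n}{(4\lambda^2-\omega_0^2)\,\Pi_0'(\omega_0)}\,[1+o(1)].
$$

By (22), $n/(N\lambda^2\mu_e)$ tends to $1$, $2$ and $1$ in the three channels. This proves (20). ∎

Equation (22) is the familiar composition of unpaired strange matter [14]. The scale $\Omega$ is the same one that acts as an effective chemical potential for kaons in the color-flavor locked phase [15].

If $gN\Lambda^2\ge1$, as for the standard parameters, then $\kappa\le gN\lambda^2$. With the standard ratio $m_s/m$, this gives $\xi_0<0.541$, so the limit (21) exceeds $0.90$ at every density considered. In contrast, the share of the same mode in the energy weighted sum rule is

$$
\frac{\omega_S\,nZ}{(m_i+m_j)(\phi_i+\phi_j)}=O(\epsilon^2).
$$

A small energy weighted strength, such as that found in [6,7], therefore does not indicate a loss of collectivity. It arises because $\omega_S$ and $n$ both become small.

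In the pion channel $\Delta=O(\epsilon^3)$, so (17) gives $L\ge{\rm const}/\epsilon^2$. The low energy pion is then exponentially close to its continuum, which may explain why it was not resolved numerically.

We now examine the proposed link between the low energy modes and a first order transition. A flavor singlet vector interaction shifts all quark energies equally. It can remove the first order transition, yet at fixed density it changes none of the equations above. The modes are thus independent of the order of the transition.

A flavor dependent interaction,

$$
-\frac c4\sum_{a=0}^8\left[(\bar q\gamma_\mu\lambda^aq)^2+(\bar q\gamma_\mu\gamma_5\lambda^aq)^2\right],\qquad c>0,
$$

does affect them. It adds $c\rho_k$ to the energy of flavor $k$, so the loops depend on $z=\omega+cn$. It also mixes the pseudoscalar density with the axial charge [3], which changes the response to $R(z)/[1+cR(z)]$. In the next statement, $F$, its zeros and the continuum edges are computed from the masses and Fermi momenta of this extended model.

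**Result 4 (vector interaction).** *Suppose $0<\lambda_s<\lambda_u<\lambda_d<\Lambda$, and put $c_*(z)=z^2/(A+nz)$. In the interval $0<z<\omega_1$ there is:*

- *exactly one discrete mode, below the Fermi sea continuum, if $c<c_*(\omega_{low})$;*
- *no discrete mode if $c_*(\omega_{low})\le c\le c_*(\omega_{up})$;*
- *exactly one discrete mode, above that continuum, if $c>c_*(\omega_{up})$.*

*For fixed $c$ and $\epsilon\to0$, both low energy antikaons still obey (19), and $Z\to1$.*

*Proof.* The mass ordering follows from (12) as before. By (9), the modes are the nonzero roots of

$$
U(z)=z\left(\frac1c+R\right)=\frac zc-n+\frac{AG}{F},\qquad U'=\frac1c+\frac{A(AG'+G^2)}{F^2}>0 .
$$

Since $U(0)=0$, there is no root in $(0,\omega_S)$. At the edges of the continuum $F$ diverges and $U$ tends to $z/c-n-A/z$. On $(\omega_S,\omega_{low})$, $U$ rises from $-\infty$ to its edge value. On $(\omega_{up},\omega_1)$ it rises from its edge value to $+\infty$. The signs of the two edge values give the three cases.

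For small $\epsilon$, the momentum differences in (22) are all divided by $1+cN\lambda^2$, and $\mu_e=\Omega/2+O(\epsilon^4)$ is unchanged. Set $z=\Omega+n\zeta$, with $\zeta$ in a small complex disc about $c$. Uniformly in this disc, $X=-1/\zeta+O(\epsilon^2)$ and $G^2/F=O(\epsilon^2)$. Hence

$$
1/R+c=c-\zeta+O(\epsilon^2).
$$

By Rouché's theorem there is a pole at $\zeta=c+O(\epsilon^2)$, that is, at $\omega=\Omega+O(\epsilon^4)$. Its weight is $n[1+O(\epsilon^2)]$. ∎

Vector repulsion thus moves the mode through the continuum and out on the other side, where a search below $\omega_{low}$ will not find it.

Finally we return to the model (1) and to condensation. A meson at rest signals an instability when its energy falls to its chemical potential. By Result 1 this cannot happen for $K^0$, $\bar K^0$, $K^+$ or $\pi^+$, whose chemical potentials are $0$ or $-\mu_e$. Only $K^-$ and $\pi^-$ remain.

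**Result 5 (stability).** *Let $\bar K=g+h\Lambda^3/\pi^2$. If*

$$
m+m_s\ge\frac{\bar K\Lambda^3}{21},\qquad m\ge\frac{\bar K\Lambda^3}{1600},\tag{23}
$$

*then at any density every $K^-$ and $\pi^-$ mode has energy greater than $\mu_e$.*

*Proof.* Put $y=\lambda_u/\lambda_d$ and $t=\lambda_s/\lambda_d$. Neutrality gives

$$
y\ge y_0\equiv\left(\frac{1+t^3}2\right)^{1/3}\ge\frac{3+t^2}4,\tag{24}
$$

where the last step follows from

$$
32(1+t^3)-(3+t^2)^3=(1-t)^3(5+15t+3t^2+t^3).
$$

Since $M_u>M_d$, we have

$$
\mu_e\le\lambda_d(1-y)<0.26\,\lambda_u,\qquad \mu_d^2-\mu_u^2\le\lambda_d^2(1-y^2).
$$

Also $M_s^2\ge\mu_d^2-\lambda_s^2$, whether or not strange quarks are present. Therefore

$$
E_s(\lambda_u)^2-(\mu_d+\mu_e)^2\ge\lambda_u^2-\lambda_s^2-(\mu_d^2-\mu_u^2)-2\mu_e^2\ge\lambda_d^2(4y-3-t^2)\ge0 .
$$

In the $K^-$ channel this says that

$$
\omega_{low}\ge2\mu_e .\tag{25}
$$

Within $(-S_i,\omega_{low})$, $F$ is positive exactly between $-\omega_2$ and $\omega_S$. It thus suffices to prove $F(\mu_e)>0$ in the channel $(u,s)$ and $F(-\mu_e)>0$ in the channel $(d,u)$.

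In both channels $\mu_e<0.26\lambda_i$. Moreover $S^2\ge4p^2+\Sigma^2$ implies $\Sigma p^2/S^3\le1/(6\sqrt3)$. Using $\lambda_i^2(\Lambda-\lambda_i)\le4\Lambda^3/27$, Eq. (8) gives

$$
\frac{T(\pm\mu_e)}\Sigma\le\frac{2N(0.26)^2\lambda_i^2(\Lambda-\lambda_i)}{6\sqrt3\,(1-0.13^2)}<0.0006\,\Lambda^3 .\tag{26}
$$

For the pion at $\omega=-\mu_e$, the terms with $p<\lambda_i$ have $f\le0$. Since $K\le\bar K$,

$$
F(-\mu_e)/\Sigma>m/\bar K-0.0006\,\Lambda^3>0 .
$$

For the kaon at $\omega=\mu_e$, those terms have $f\le2\mu_e$ by (25). Since $\Sigma>M_s\ge\lambda_d\sqrt{1-t^2}$,

$$
\frac{2\mu_en}{\Sigma}\le\frac{2\lambda_d^3}{\pi^2}\,\frac{(1-y)(y^3-t^3)}{\sqrt{1-t^2}} .
$$

The numerator decreases with $y$ for $y\ge y_0$, because there $y^3-t^3\ge1-y^3\ge3y^2(1-y)$. At $y=y_0$ we have $y_0^3-t^3\le1/2$, and (24) gives $\sqrt{1-t^2}\ge2\sqrt{1-y_0}$. The last fraction is therefore at most $\frac14\sqrt{1-2^{-1/3}}<0.1136$. With (26),

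$$
\frac{F(\mu_e)}{\Sigma}>\frac{m+m_s}{2\bar K}-(0.0231+0.0006)\,\Lambda^3>0,
$$

because $1/42>0.0238$. ∎

For the standard parameters the right-hand sides of (23) are $141.3$ MeV and $1.9$ MeV, against $146.2$ MeV and $5.5$ MeV on the left. The parameters of Hatsuda and Kunihiro [16] also satisfy (23). The proof covers every branch of solutions of the type specified after (11), including metastable ones. Some lower bound on the current masses is to be expected, in view of the condensate found in the chiral limit [9].

All these results concern mesons at rest in homogeneous, unpaired matter, at leading order in the inverse number of colors. Result 5 establishes stability against small fluctuations. It does not exclude a first order transition to a condensed phase, or condensation at finite momentum. Equations (19)–(21) are limiting laws and receive corrections at the physical strange quark mass. Results 1, 2 and 5, and the three cases of Result 4, involve no expansion in the masses. Since $\omega_S=2\mu_e$ is independent of the scalar, determinantal and vector couplings, it would be of interest to learn whether it also holds in unpaired QCD matter; we have not shown this.
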